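\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caC}{\mathcal C}
\newcommand{\caD}{\mathcal D}
\newcommand{\caE}{\mathcal E}
\newcommand{\caH}{\mathcal H}
\newcommand{\caM}{\mathcal M}
\newcommand{\caP}{\mathcal P}
\newcommand{\caR}{\mathcal R}
\newcommand{\caS}{\mathcal S}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cmon}{\mathrm{Cmon}}
\newcommand{\Fun}{\mathrm{Fun}}
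\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\grp}{\mathrm{grp}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\preadd}{\mathrm{preadd}}
\newcommand{\Slice}{\mathsf{Cat}_{\infty/[1]}}

\title{Direct sum real $K$-theory from the free orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Heine, Lopez-Avila and Spitzweck that
direct sum real $K$-theory is a lax symmetric monoidal functor from symmetric
monoidal $\infty$-categories with duality to genuine $C_2$-spectra. Its
transfers and products are read off from the functor that the free orbit
corepresents on the Burnside category. Moreover we give direct proofs of their
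classification of dualities by symmetric bilinear functors and of the existence
of a canonical duality on a rigid symmetric monoidal $\infty$-category.
\end{abstract}

\tableofcontents

\section{Introduction}

Segal's machine \cite{segal} turns a symmetric monoidal category into a spectrum
by group completing its space of objects. Gepner, Groth and Nikolaus \cite{ggn}
showed that this direct sum $K$-theory is lax symmetric monoidal on symmetric
monoidal $\infty$-categories, so that a second, distributive tensor product
makes it an $\mathbf E_\infty$-ring spectrum.

If a symmetric monoidal $\infty$-category $\caC$ carries a duality $D$, then
$C_2$ acts on its maximal subspace $\caC^\simeq$. The homotopy fixed points are
the non-degenerate hermitian objects, and their group completion is hermitian
$K$-theory. The main theorem of Heine, Lopez-Avila and Spitzweck
\cite[Theorem 1.1]{hls} assembles the two kinds of $K$-theory into a genuine
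$C_2$-spectrum, compatibly with tensor products. In this article we give a
simpler proof of it.

\begin{theorem}[Theorem \ref{KR}]\label{A}
There is a lax symmetric monoidal functor
$$\KR:(\Cmon(\Cat),(-)^\op)^{hC_2}\to\Sp^{C_2}_{\geq0}$$
together with natural equivalences
$$\Omega^\infty(\KR(\caC,D)^{C_2})\simeq((\caC^\simeq,D)^{hC_2})^\grp,
\qquad
\Omega^\infty(\KR(\caC,D)^{\mathrm u})\simeq(\caC^\simeq)^\grp.$$
\end{theorem}

A genuine $C_2$-spectrum is a finite products preserving functor from the
Burnside category $\caA=\Span(\Fin[C_2])$ to spectra. Our proof is the formula
\begin{equation}\label{formula}
\KR(\caC,D)(T)=B^\infty\big((\caA(C_2,T)\otimes\caC^\simeq)^{hC_2}\big).
\end{equation}
Here $\otimes$ is the tensor product of $\mathbf E_\infty$-spaces and $B^\infty$
is the spectrum of the group completion. The free orbit $C_2$ is a coalgebra
through its diagonal, so $\caA(C_2,-)$ is lax symmetric monoidal. Hence the
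right hand side is a composite of lax symmetric monoidal functors of the two
variables $T$ and $(\caC,D)$. The only computation is that $\caA(C_2,T)$, the
groupoid of finite sets over $T$, is the free $\mathbf E_\infty$-space on $T$.

The proof in \cite[\S4]{hls} extends $(\caC,D)$ over $\Span(\Fin)$ by Cranch's
universal property \cite{cranch}, compares $\caA$ with $\Span(\Fin)[C_2]$,
restricts a $C_2\times C_2$-action to the diagonal, and follows the monoidal
structures through these steps. The closest other argument is the Borel
construction of Barwick, Glasman and Shah \cite[\S8]{bgs}, from which Theorem
\ref{A} can also be deduced. In the short account of Clausen, Mathew, Naumann
and Noel \cite[\S2]{cmnn} one uses Cranch's theorem to construct a symmetric
monoidal functor from Mackey functors to objects with group action, identifies
it with a Bousfield localization, and composes its right adjoint with
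$K$-theory. Formula (\ref{formula}) needs no universal property of spans, no
functor between span categories and no Borel localization. It is modelled on
the formula $F(EG_+,X)\simeq F(G_+,X)^{hG}$ for the Borel completion of a
$G$-spectrum (compare \cite[\S6]{mnn}), which we imitate before group
completion.

In section \ref{rigid} we prove the second theorem of \cite{hls}, which supplies
the examples to which $\KR$ is applied:

\begin{theorem}[Theorem \ref{dual}]
Rigid symmetric monoidal $\infty$-categories $\caC$ carry a functorial symmetric
monoidal duality $X\mapsto X^\vee$. Each tensor-invertible $L\in\caC$ determines
a duality $X\mapsto X^\vee\otimes L$ on $\caC$.
\end{theorem}

We follow \cite[\S5]{hls} in deducing this from a classification of dualities
and pro-dualities by symmetric bilinear functors (Theorem \ref{class}). There
the equivariant comparison functor is built in several steps and is an
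equivalence by \cite[Theorem 5.2]{heine}. Here it is restriction along one
functor of ordinary categories, and we write down its inverse. That inverse is
the classical collage of a profunctor; for $\infty$-categorical treatments see
\cite{af,stevenson}. The description of opposite $\infty$-categories through
pairings is due to Lurie \cite[\S5.2.1]{ha} and is used for related purposes in
\cite[\S7.2]{cdh1}, \cite[\S3]{chn} and \cite[\S2.2]{bb}.

Multiplicative structures on real $K$-theory beyond direct sums are constructed
in \cite{cdh4} and \cite{hsv}. We do not treat these, nor the results of
\cite{hls} on linear dualities. No result of \cite{hls} is used in our proofs.

\subsection*{Notation and terminology}

We keep the notation of \cite{hls}. Thus $\caS,\Sp,\Cat,\Fin$ denote spaces,
spectra, small $\infty$-categories and finite sets. We write
\begin{itemize}
\item $\caC(X,Y)$ or $\Map(X,Y)$ for mapping spaces and $\caP(\caC)$ for
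presheaves,
\item $\Cmon(\caC)$ for commutative monoids in $\caC$,
\item $\Fun^\Pi$ for functors preserving finite products,
\item $\caC[C_2]=\Fun(BC_2,\caC)$, with the object-wise tensor product if $\caC$
is symmetric monoidal.
\end{itemize}
We identify $\Cat$ with the complete Segal spaces in $\caP(\Delta)$ \cite{jt}.
We use the following standard facts, none of which concerns dualities.

\begin{enumerate}
\item[(a)] \emph{Commutative monoids} \cite[2.3, 2.5, 4.6, 5.1]{ggn}.
If $\caC$ has finite products, then $\Cmon(\caC)$ is preadditive, and
$\Fun^\Pi(\caB,\Cmon(\caC))\to\Fun^\Pi(\caB,\caC)$ is an equivalence for every
preadditive $\caB$. If $\caC$ is presentably symmetric monoidal, then so is
$\Cmon(\caC)$, functorially in $\caC$, and the free functor
$F:\caC\to\Cmon(\caC)$ is symmetric monoidal. The functor
$B^\infty:\Cmon(\caS)\to\Sp$ is a symmetric monoidal left adjoint with
connective values, and $\Omega^\infty B^\infty M=M^\grp$. Direct sum $K$-theory
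is $\K(\caC)=B^\infty(\caC^\simeq)$.

\item[(b)] \emph{Free monoids} \cite[\S3.1.3]{ha}. For a finite set $T$ the free
commutative monoid $F(T)=\coprod_n(T^n)_{h\Sigma_n}$ is the groupoid of finite
sets over $T$ under disjoint union. Its generators are the singletons.

\item[(c)] \emph{Adjoints} \cite[7.3.2.7, \S4.7.4]{ha}. A right adjoint of a
symmetric monoidal functor is lax symmetric monoidal. A right adjoint of a
$C_2$-equivariant functor is equivariant, and the adjunction passes to homotopy
fixed points.

\item[(d)] \emph{Day convolution} \cite{glasman},
\cite[\S2.2.6, 4.8.1.12, 4.8.1.13]{ha}. Let $\caA$ be small symmetric monoidal
and $\caD$ presentably symmetric monoidal. Lax symmetric monoidal functors
$\caB\to\Fun(\caA,\caD)$ are the same as lax symmetric monoidal functors
$\caA\times\caB\to\caD$. In particular commutative algebras in $\Fun(\caA,\caD)$
are lax symmetric monoidal functors $\caA\to\caD$. The Yoneda embedding
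$\caA^\op\to\Fun(\caA,\caS)$ is symmetric monoidal.
\end{enumerate}

\section{Dualities}

In this section we recall the source of $\KR$ and its tensor product. Reversing
linear orders is a $C_2$-action on $\Delta$. It induces the action $(-)^\op$ on
$\Cat\subset\caP(\Delta)$ and so, by (a), an action on the presentably symmetric
monoidal $\infty$-category $\Cmon(\Cat)$. Below $\Cat$ and $\Cmon(\Cat)$ carry
these actions unless we say otherwise.

\begin{definition}
An $\infty$-category with duality $(\caC,D)$ is an object of $\Cat^{hC_2}$. A
symmetric monoidal $\infty$-category with duality is an object of
$$\Cmon(\Cat)^{hC_2}\simeq\Cmon(\Cat^{hC_2}).$$
We give the left hand side its symmetric monoidal structure as a limit.
\end{definition}

\begin{lemma}\label{core}
Taking maximal subspaces is a lax symmetric monoidal functor
$$\Cmon(\Cat)^{hC_2}\to\Cmon(\caS)[C_2],\qquad(\caC,D)\mapsto(\caC^\simeq,D).$$
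\end{lemma}

\begin{proof}
As $\caS$ is the initial presentably symmetric monoidal $\infty$-category, the
embedding $\caS\subset\Cat$ is an equivariant symmetric monoidal functor for the
trivial action on $\caS$. So is $\Cmon(\caS)\subset\Cmon(\Cat)$, whose right
adjoint is $(-)^\simeq$. Pass to homotopy fixed points and apply (c).
\end{proof}

\section{Hermitian objects}

The twisted arrow $\infty$-category $\Tw(\caC)$ has $n$-simplices
$\Map([n]*[n]^\op,\caC)$. The projection $\Tw(\caC)\to\caC\times\caC^\op$ is a
right fibration classifying the mapping space functor
\cite[5.2.1.3, 5.2.1.11]{ha}. The functor $[n]\mapsto[n]*[n]^\op$ lands in the
fixed points of $\Delta$, so a duality on $\caC$ gives a $C_2$-action on
$\Tw(\caC)$.

\begin{definition}
Let $\caH^\nd(\caC,D)\subset\Tw(\caC)^{hC_2}$ be the full subcategory of those
objects whose underlying arrow is an equivalence. These are the non-degenerate
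hermitian objects. For $(\caC,D)\in\Cmon(\Cat)^{hC_2}$ direct sum hermitian
$K$-theory is $\K_{\mathsf h}(\caC,D)=\K(\caH^\nd(\caC,D))$.
\end{definition}

\begin{lemma}\label{herm}
There is a natural equivalence
$\caH^\nd(\caC,D)^\simeq\simeq(\caC^\simeq,D)^{hC_2}$. It is one of commutative
monoids if $(\caC,D)$ is symmetric monoidal.
\end{lemma}

\begin{proof}
The equivariant map $[1]\to[0]$ induces an equivariant embedding
$\caC^\simeq\to\Map([1],\caC)=\Tw(\caC)^\simeq$ with image the equivalences.
Take homotopy fixed points. Both sides preserve finite products in $(\caC,D)$,
which gives the second claim.
\end{proof}

\section{Direct sum real $K$-theory}

In this section we prove Theorem \ref{A}. We first recall its target
\cite{barwick}, \cite[\S\S2--3]{bgs}.

\begin{notation}
Let $\caA=\Span(\Fin[C_2])$. Its objects are the finite $C_2$-sets, and
$\caA(X,T)$ is the groupoid of finite $C_2$-sets over $X\times T$. It is
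preadditive, and disjoint union gives both the sum of objects and the addition
of spans. The product of $C_2$-sets makes $\caA$ symmetric monoidal. The functor
$\Fin[C_2]\to\caA$ sending $f$ to the span $(\mathrm{id},f)$ is symmetric
monoidal.

For presentably symmetric monoidal $\caD$ the tensor product on
$\Fun^\Pi(\caA,\caD)$ is the localization of Day convolution. Thus the
localization functor is symmetric monoidal and $\Fun^\Pi(\caA,\caD)$ is a full
suboperad of $\Fun(\caA,\caD)$.
\end{notation}

\begin{definition}
Let $\Sp^{C_2}=\Fun^\Pi(\caA,\Sp)$, and let $\Sp^{C_2}_{\geq0}$ be the full
symmetric monoidal subcategory of functors with connective values. For
$E\in\Sp^{C_2}$ put $E^{C_2}=E(*)$ and $E^{\mathrm u}=E(C_2)\in\Sp[C_2]$.
\end{definition}

By (a) the functor $\caA(C_2,-)$ lifts uniquely to a finite products preserving
functor with values in $\Cmon(\caS)$. The automorphism group $C_2$ of the free
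orbit acts on it, so we obtain
$$R:\caA\to\Cmon(\caS)[C_2],\qquad R(T)=\caA(C_2,T).$$

\begin{lemma}\label{R}
\begin{enumerate}
\item The functor $R$ is lax symmetric monoidal.
\item There is an equivalence $F(T)\simeq R(T)$ in $\Cmon(\caS)[C_2]$, natural
in $T\in\Fin[C_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By (a) and (d) the following functors are lax symmetric monoidal:
$$\Fin[C_2]^\op\to\caA^\op\to\Fun(\caA,\caS)\xrightarrow{F\circ-}
\Fun(\caA,\Cmon(\caS))\to\Fun^\Pi(\caA,\Cmon(\caS)).$$
The composite of the last two is left adjoint to the forgetful functor, which by
(a) is an equivalence onto $\Fun^\Pi(\caA,\caS)$. So the whole composite sends
$X$ to $\caA(X,-)$ with its commutative monoid structure. The tensor product of
$\Fin[C_2]^\op$ is the coproduct, so every object $X$ is functorially a
commutative algebra \cite[2.4.3.10]{ha}. Hence $\caA(X,-)$ is lax symmetric
monoidal, functorially in $X$. Take $X=C_2$ with its automorphisms. (This is an
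instance of the multiplicative Yoneda lemma; compare \cite{nikolaus}.)

(2): The functor $\Fin[C_2]\to\caA$ gives a natural equivariant map
$$T\cong\Fin[C_2](C_2,T)\to\caA(C_2,T),$$
and so a map $F(T)\to R(T)$ in $\Cmon(\caS)[C_2]$. We may forget the actions to
check that it is an equivalence. Taking the fiber over $1\in C_2$ identifies
finite $C_2$-sets over $C_2\times T$ with finite sets over $T$. This preserves
disjoint unions and sends $t\in T$ to the singleton $\{t\}$. Now apply (b).
\end{proof}

\begin{construction}\label{con}
Consider the composite
\begin{align*}
\caA\times\Cmon(\Cat)^{hC_2}
&\xrightarrow{R\times(-)^\simeq}\Cmon(\caS)[C_2]\times\Cmon(\caS)[C_2]\\
&\xrightarrow{\ \otimes\ }\Cmon(\caS)[C_2]
\xrightarrow{(-)^{hC_2}}\Cmon(\caS)\xrightarrow{B^\infty}\Sp.
\end{align*}
We write $\KR:\Cmon(\Cat)^{hC_2}\to\Fun(\caA,\Sp)$ for the corresponding functor.
It is given by formula (\ref{formula}).
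\end{construction}

\begin{theorem}\label{KR}
The functor $\KR$ is a lax symmetric monoidal functor to $\Sp^{C_2}_{\geq0}$.
There are natural equivalences
$$\KR(\caC,D)^{C_2}\simeq B^\infty((\caC^\simeq,D)^{hC_2})
\simeq\K_{\mathsf h}(\caC,D),\qquad
\KR(\caC,D)^{\mathrm u}\simeq\K(\caC),$$
the last one equivariant for the action of $D$ on $\K(\caC)$.
\end{theorem}

\begin{proof}
The first functor in Construction \ref{con} is lax symmetric monoidal by Lemmas
\ref{R} and \ref{core}. The tensor product and $B^\infty$ are symmetric monoidal,
and $(-)^{hC_2}$ is right adjoint to the symmetric monoidal diagonal functor. So
by (c) and (d) the functor $\KR$ to $\Fun(\caA,\Sp)$ is lax symmetric monoidal.

Put $M=(\caC^\simeq,D)$. Each of $R$, $-\otimes M$, $(-)^{hC_2}$ and $B^\infty$
preserves finite sums, and $B^\infty$ has connective values. Thus $\KR$ lands in
the full suboperad $\Sp^{C_2}_{\geq0}$.

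The functor $F(-)\otimes M$ preserves colimits and sends the point to $M$. As
finite sums in $\Cmon(\caS)$ are products, Lemma \ref{R} gives
$$R(T)\otimes M\simeq F(T)\otimes M\simeq\coprod_TM\simeq\prod_TM.$$
These equivalences are natural in $M$ and in bijections of $T$, hence
equivariant for the diagonal actions. Therefore
$$\KR(\caC,D)(T)\simeq B^\infty((M^T)^{hC_2}),$$
naturally in $(\caC,D)$ and in isomorphisms of $T$. For $T=*$ this is
$B^\infty(M^{hC_2})$, which is $\K_{\mathsf h}(\caC,D)$ by Lemma \ref{herm}. For
$T=C_2$ the monoid $(M^T)^{hC_2}$ of equivariant maps $C_2\to M$ is $M$ with its
given action.
\end{proof}

Applying $\Omega^\infty$ gives Theorem \ref{A}. The rest of this section relates
it to the other formulations in \cite{hls}.

\begin{remark}
Our $\KR$ is equivalent to the functor of \cite[\S4]{hls}. That functor is
$T\mapsto B^\infty(\bar M(\theta T)^{hC_2})$ for the diagonal action. Here
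$\theta:\caA\to\Span(\Fin)[C_2]$ takes underlying sets, and $\bar M$ is the
unique finite products preserving functor on $\Span(\Fin)$ with $\bar M(*)=M$.
By uniqueness $\bar M\simeq\Span(\Fin)(*,-)\otimes M$. By the Yoneda lemma an
equivariant map $R\to\Span(\Fin)(*,\theta(-))$ is a homotopy fixed point of
$\Span(\Fin)(*,\theta C_2)$ for the conjugation action, and $1\in C_2$ is one.
The resulting map takes the fiber over $1$, so it is an equivalence.
\end{remark}

Let $\Cat^\preadd$ be the suboperad of $(\Cat,\times)$ of preadditive
$\infty$-categories and functors preserving finite sums in each variable. A
commutative algebra in $(\Cat^\preadd)^{hC_2}$ is a preadditive symmetric
monoidal $\infty$-category with duality.

\begin{corollary}
The assignment $(\caC,D)\mapsto\KR(\caC,\oplus,D)$ is a lax symmetric monoidal
functor $(\Cat^\preadd)^{hC_2}\to\Sp^{C_2}_{\geq0}$. So it sends preadditive
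symmetric monoidal $\infty$-categories with duality to commutative algebras in
$\Sp^{C_2}$.
\end{corollary}

\begin{proof}
We argue as in \cite[\S8]{ggn} and \cite[\S2.2]{hls}. The $\infty$-category
$\Cat^\sqcup$ of $\infty$-categories with finite coproducts is preadditive and
presentably symmetric monoidal. Its multi-morphisms are the functors preserving
finite coproducts in each variable, and its inclusion into $\Cat$ has a
symmetric monoidal left adjoint \cite[\S4.8.1]{ha}. Applying $\Cmon$ we get a
symmetric monoidal left adjoint to the functor
$$\Cat^\sqcup\simeq\Cmon(\Cat^\sqcup)\to\Cmon(\Cat),\qquad
\caC\mapsto(\caC,\sqcup),$$
which is fully faithful \cite[\S2.4.3]{ha}. So this functor embeds $\Cat^\sqcup$
as a full suboperad, over $\Cat$. Hence the forgetful functor to $\Cat$
identifies the full suboperad of $\Cmon(\Cat)$ on the $(\caC,\oplus)$, for $\caC$
preadditive, with $\Cat^\preadd$. Both operads are stable under $(-)^\op$, and
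the forgetful functor is equivariant. Take homotopy fixed points and compose
with $\KR$.
\end{proof}

\section{Symmetric monoidal $\infty$-categories with duality}\label{rigid}

A symmetric monoidal $\infty$-category is rigid if each object $X$ has a dual
$X^\vee$. Let $\Cmon(\Cat)^\rig$ be the full subcategory of the rigid ones. In
this section, which is independent of the previous one, we prove:

\begin{theorem}\label{dual}
The forgetful functor $(\Cmon(\Cat)^\rig)^{hC_2}\to\Cmon(\Cat)^\rig$ has a
canonical section, with duality $X\mapsto X^\vee$. For $\caC$ rigid and
$L\in\caC$ tensor-invertible, $X\mapsto X^\vee\otimes L$ underlies a duality on
$\caC$.
\end{theorem}

\begin{notation}
Let $\Lambda$ be the poset $a\leftarrow e\to b$, on which $C_2$ acts by
exchanging $a$ and $b$. A pairing is a diagram
$P=(\caC\leftarrow\caE\to\caD)$ such that $\caE\to\caC\times\caD$ is a right
fibration. Pairings span a full subcategory $\Pair\subset\Fun(\Lambda,\Cat)$,
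on which $C_2$ acts through $\Lambda$ alone.

Let $\beta:\caC^\op\times\caD^\op\to\caS$ be the functor classified by $P$. An
element $u\in\beta(X,Y)$ is universal if it induces an equivalence
$\caC(-,X)\to\beta(-,Y)$. The pairing is non-degenerate if each $\beta(-,Y)$ is
represented by an object $DY$ and $D:\caD^\op\to\caC$ is an equivalence.
\end{notation}

Let $\caR\subset\Fun([1],\Cat)$ consist of the right fibrations. Then $\Pair$ is
the pullback of the target functor $\caR\to\Cat$ along the invariant product
functor $\Fun(\{a,b\},\Cat)\to\Cat$. Taking homotopy fixed points gives
$$\Sym:=\Pair^{hC_2}\simeq\Cat\times_{\Cat[C_2]}\caR[C_2].$$
Its objects are $\infty$-categories $\caC$ with a right fibration over
$\caC\times\caC$ that is equivariant for the flip, or equivalently a right
fibration over $(\caC\times\caC)_{hC_2}$. These are the symmetric bilinear
functors of \cite{hls}. An $\infty$-category with pro-duality is an object
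$\caM$ of $(\Slice)^{hC_2}$. Its underlying $\infty$-category is the fiber
$\caM_0$.

\begin{construction}
Define $s:\Lambda^\op\times\Delta\to\Delta_{/[1]}$ by
$$s(a,I)=I*\emptyset,\qquad s(e,I)=I*I^\op,\qquad s(b,I)=\emptyset*I^\op,$$
with the first join factor over $0$ and the second over $1$. Reversal fixes
$s(e,-)$ and exchanges its subfunctors $s(a,-)$ and $s(b,-)$. So $s$ is an
equivariant functor of ordinary categories, where $C_2$ acts on the source
through $\Lambda$ alone. Restriction along $s$ is an equivariant functor
$$\Slice\subset\caP(\Delta_{/[1]})\to\Fun(\Lambda,\caP(\Delta)).$$
It sends $\caM$ to the restriction of $\Tw(\caM)$ to $\caM_0\times\caM_1^\op$,
the pairing that classifies $(X,Y)\mapsto\caM(X,Y)$. So it defines an
equivariant functor $\rho:\Slice\to\Pair$.
\end{construction}

\begin{proposition}\label{collage}
The functor $\rho$ is an equivalence.
\end{proposition}

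\begin{proof}
For a pairing $P=(\caC\leftarrow\caE\to\caD)$ define a presheaf $NP$ on
$\Delta_{/[1]}$ by $NP(I)=\Map(\rho I,P)$. We have
$\rho I=(I_0\leftarrow I_0\times I_1^\op\to I_1^\op)$. If $I_1$ or $I_0$ is
empty, then $NP(I)$ is $\Map(I_0,\caC)$ or $\Map(I_1,\caD^\op)$, respectively.
Otherwise $I_0\times I_1^\op$ has the final object $(\max I_0,\min I_1)$, and a
lift along a right fibration is the same as a lift of the final object. Hence
$$NP(I)\simeq\Map(I_0,\caC)\times_{\caC^\simeq}\caE^\simeq
\times_{\caD^\simeq}\Map(I_1,\caD^\op).$$
The three factors are the restrictions to $I_0$, to the edge
$\max I_0<\min I_1$ and to $I_1$. So $NP$ is a Segal space over $[1]$. It is
complete because its invertible edges lie in the fibers $\caC$ and $\caD^\op$.
This defines $N:\Pair\to\Slice$.

Applying $\rho$ to simplices gives a natural map $\caM\to N\rho\caM$. By the
formulas above it is an equivalence on $0$- and $1$-simplices, and so an
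equivalence.

For $\lambda\in\Lambda$ the $n$-simplices of $P(\lambda)$ are the maps
$\Lambda(\lambda,-)\times[n]\to P$, and those of $(\rho NP)(\lambda)$ are the
maps $\rho s(\lambda,[n])\to P$. The identity of $s(\lambda,[n])$ classifies a
map
$$\delta:\Lambda(\lambda,-)\times[n]\to\rho s(\lambda,[n]),$$
natural in $\lambda$ and $[n]$. It is an isomorphism for $\lambda=a,b$. For
$\lambda=e$ it is given by the diagonal $[n]\to[n]\times[n]$, an isomorphism if
$n=0$. Restriction along $\delta$ is therefore a natural map $\rho NP\to P$ of
right fibrations over $\caC\times\caD$ that is an equivalence on maximal
subspaces. So it is an equivalence on fibers, and hence an equivalence.
\end{proof}

\begin{theorem}\label{class}
\begin{enumerate}
\item The functor $\rho$ induces an equivalence $(\Slice)^{hC_2}\simeq\Sym$ over
$\Cat$.
\item The functor $\caC\mapsto\rho(\caC\times[1])$ identifies $\Cat^{hC_2}$ with
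the subcategory of $\Sym$ of non-degenerate pairings and maps preserving
universal elements. It sends $(\caC,D)$ to $(X,Y)\mapsto\caC(X,DY)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) follows from Proposition \ref{collage} by taking homotopy fixed points.

(2): The universal elements of $\rho\caM$ are the cartesian edges of $\caM$ over
$0\to1$ \cite[2.4.4.3]{htt}. So $\rho\caM$ is non-degenerate if and only if
$\caM\to[1]$ is a cartesian fibration classifying an equivalence. By
straightening \cite[3.2.0.1]{htt}, cartesian fibrations over $[1]$ and functors
preserving cartesian edges form a subcategory of $\Slice$ equivalent to
$\Fun([1]^\op,\Cat)$. The functor $-\times[1]$ corresponds to the diagonal, which
is fully faithful with image the equivalences. Thus the equivariant functor
$\rho(-\times[1])$ identifies $\Cat$ with the subcategory of $\Pair$ of
non-degenerate pairings and maps preserving universal elements. Factoring
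through a subcategory is a property, so the same description holds on homotopy
fixed points. The formula follows from that for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
The map $\langle2\rangle\to\langle1\rangle$ of finite pointed sets that encodes
the tensor product is invariant under the transposition. So
$\otimes:\caC\times\caC\to\caC$ is invariant under the flip, naturally in $\caC$.
Pulling back $\caC_{/L}\to\caC$ along it gives an object of $\Sym$, functorial in
the pair $(\caC,L)$, with
$$\beta(X,Y)=\caC(X\otimes Y,L).$$

Let $\caC$ be rigid and $L$ invertible. Then $\beta(-,Y)$ is represented by
$DY=Y^\vee\otimes L$. A map $u:X\otimes Y\to L$ is universal if and only if
$u\otimes L^{-1}$ exhibits $X$ as the dual of $Y\otimes L^{-1}$. This condition
is preserved by symmetric monoidal functors. It is also symmetric in $X$ and
$Y$, since being dual is a symmetric relation and $-\otimes L^{-1}$ is an
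equivalence. The symmetry of $\beta$ makes $D^\op$ left adjoint to $D$, with unit
and counit the map $Y\to DDY$ that classifies the flip of the universal element
$DY\otimes Y\to L$. This flip is universal, so $Y\to DDY$ is an equivalence.
Hence $\beta$ is non-degenerate. By Theorem \ref{class} it defines a duality on
$\caC$, functorially in $(\caC,L)$.

For $L$ the tensor unit we obtain a lift
$\sigma:\Cmon(\Cat)^\rig\to\Cat^{hC_2}$ of the forgetful functor $U$ to $\Cat$.
The full subcategory $\Cmon(\Cat)^\rig$ is closed under finite products, so it
is preadditive. The functor $\sigma$ preserves finite products, because $U$ does
and $\Cat^{hC_2}\to\Cat$ is conservative and preserves them. By (a) it lifts
uniquely to a finite products preserving functor
$$\Cmon(\Cat)^\rig\to\Cmon(\Cat^{hC_2})\simeq\Cmon(\Cat)^{hC_2}.$$
Its composite with the forgetful functor to $\Cmon(\Cat)$ is a finite products
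preserving lift of $U$. By (a) again this composite is the inclusion, so we have
the required section.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} D. Ayala and J. Francis. Fibrations of $\infty$-categories.
\emph{Higher Structures} 4 (2020).

\bibitem{barwick} C. Barwick. Spectral Mackey functors and equivariant algebraic
$K$-theory (I). \emph{Adv. Math.} 304 (2017).

\bibitem{bgs} C. Barwick, S. Glasman and J. Shah. Spectral Mackey functors and
equivariant algebraic $K$-theory (II). \emph{Tunis. J. Math.} 2 (2020).

\bibitem{bb} M. Blans and T. Blom. On the chain rule in Goodwillie calculus.
arXiv:2410.20504.

\bibitem{cdh1} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi,
D. Nardin, T. Nikolaus and W. Steimle. Hermitian $K$-theory for stable
$\infty$-categories I: Foundations. \emph{Selecta Math.} 29 (2023).

\bibitem{cdh4} B. Calm\`es et al. Hermitian $K$-theory for stable
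$\infty$-categories IV: Karoubi-Grothendieck-Witt theory. arXiv:2611.13248.

\bibitem{chn} B. Calm\`es, Y. Harpaz and D. Nardin. A motivic spectrum
representing hermitian $K$-theory. arXiv:2402.15136.

\bibitem{cmnn} D. Clausen, A. Mathew, N. Naumann and J. Noel. Descent and
vanishing in chromatic algebraic $K$-theory via group actions. arXiv:2011.08233.

\bibitem{cranch} J. Cranch. \emph{Algebraic theories and
$(\infty,1)$-categories}. PhD thesis, University of Sheffield, 2010.

\bibitem{ggn} D. Gepner, M. Groth and T. Nikolaus. Universality of
multiplicative infinite loop space machines. \emph{Algebr. Geom. Topol.} 15
(2015).

\bibitem{glasman} S. Glasman. Day convolution for $\infty$-categories.
\emph{Math. Res. Lett.} 23 (2016).

\bibitem{heine} H. Heine. A local-global principle for parametrized
$\infty$-categories. Preprint, 2024.

\bibitem{hls} H. Heine, A. Lopez-Avila and M. Spitzweck. Infinity categories
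with duality and hermitian multiplicative infinite loop space machines.
arXiv:1610.10043.

\bibitem{hsv} H. Heine, M. Spitzweck and P. Verdugo. A multiplicative universal
property for real algebraic $K$-theory. arXiv:2609.26741.

\bibitem{jt} A. Joyal and M. Tierney. Quasi-categories vs Segal spaces.
\emph{Contemp. Math.} 431 (2007).

\bibitem{htt} J. Lurie. \emph{Higher Topos Theory}. Princeton University Press,
2009.

\bibitem{ha} J. Lurie. \emph{Higher Algebra}. 2017.

\bibitem{mnn} A. Mathew, N. Naumann and J. Noel. Nilpotence and descent in
equivariant stable homotopy theory. \emph{Adv. Math.} 305 (2017).

\bibitem{nikolaus} T. Nikolaus. Stable $\infty$-operads and the multiplicative
Yoneda lemma. arXiv:1608.02901.

\bibitem{segal} G. Segal. Categories and cohomology theories. \emph{Topology} 13
(1974).

\bibitem{stevenson} D. Stevenson. Model structures for correspondences and
bifibrations. Preprint, 2018.

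\end{thebibliography}
\end{document}
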